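\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\newtheorem{qst}[thm]{Question}

\def\eps{\varepsilon}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\rk}{rk}

\title{Matroid bases with lower and upper degree bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $M$ be a matroid with costs on its elements, and let $H$ be a hypergraph of maximum degree $\Delta$ on its ground set, with a lower and an upper bound on each hyperedge.
A question arising from work of Kir\'aly, Lau and Singh asks for a polynomial-time algorithm that finds a basis of at most the optimal cost and violates each bound by at most $\Delta-1$.
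We show that no such algorithm exists unless $\mathrm{P}=\mathrm{NP}$, and that for $\Delta=2$ the least achievable violation is then exactly~$2$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:introduction}

A spanning tree of minimum cost can be found greedily.
The problem becomes NP-hard once the degrees of the tree are restricted, since a spanning tree of maximum degree two is a Hamilton path.
F\"urer and Raghavachari~\cite{FR} showed that, in the absence of costs, it is enough to exceed the degree bound by one.
Goemans~\cite{Goemans} achieved the optimal cost while exceeding the bound by two.
Singh and Lau~\cite{SL} reduced this to one, and their algorithm allows a lower and an upper bound at every vertex.
Spanning trees are the bases of a graphic matroid, so one may ask how far these results extend to other matroids.

An \emph{instance} $I=(M,c,H,f,g)$ of the \emph{minimum bounded degree matroid basis problem} consists of a matroid $M$ on a ground set $V$ (given by an independence oracle), a cost function $c:V\to\mathbb{Q}$, a hypergraph $H$ on $V$, and integers $f(e)\le g(e)$ for each $e\in E(H)$.
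We say that $I$ has \emph{degree at most $\Delta$} if every element of $V$ lies in at most $\Delta$ hyperedges.
A basis $B$ of $M$ is \emph{$t$-feasible} if
\begin{align*}
f(e)-t\le |B\cap e|\le g(e)+t \qquad\text{for all $e\in E(H)$,}
\end{align*}
and it is \emph{feasible} if it is $0$-feasible.
Let $\opt(I)$ be the least cost of a feasible basis.
An algorithm has \emph{error $t$} if, on every instance $I$ that has a feasible basis, it returns a $t$-feasible basis of cost at most $\opt(I)$.
Thus the theorem of Singh and Lau gives error $1$ for a particular family of instances of degree at most~$2$.

The general problem was introduced in 2008 by Kir\'aly, Lau and Singh, who proved the following.

\begin{thm}[Kir\'aly, Lau and Singh~\cite{KLS}] \label{thm:KLS}
For instances of degree at most $\Delta$, there is a polynomial-time algorithm with error $2\Delta-1$.
If only lower bounds or only upper bounds are present, then there is one with error $\Delta-1$.
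\end{thm}

The second statement uses a technique of Bansal, Khandekar and Nagarajan~\cite{BKN}.
B\'erczi, Berger, Mnich and Vincze~\cite{BBMV} extended both statements, with the same errors, to generalized polymatroids.
A version with weighted constraints appears in recent work of B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT}.
In the other direction, Bansal, Khandekar, K\"onemann, Nagarajan and Peis~\cite{BKKNP} ruled out error $O(\log^{\gamma}|E(H)|)$ for some $\gamma>0$, unless NP has quasi-polynomial-time algorithms.
Their instances have only upper bounds, so error $\Delta-1$ is achievable for them by Theorem~\ref{thm:KLS}.
The book~\cite{LRS} describes the methods of this area in detail.

\subsection{Two-sided degree bounds}

For spanning trees, imposing both kinds of bounds does not increase the error.
In Theorem~\ref{thm:KLS}, it roughly doubles it.
This leads to the following question, which is recorded in the open problem collection of the Egerv\'ary Research Group~\cite{Egres}.

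\begin{qst} \label{qst:main}
Is there a polynomial-time algorithm with error $\Delta-1$ for instances of degree at most $\Delta$, when both lower and upper bounds are present?
\end{qst}

A positive answer would contain both Theorem~\ref{thm:KLS} and the theorem of Singh and Lau.
We show that the answer is negative unless $\mathrm{P}=\mathrm{NP}$, even for the following very restricted instances.

\begin{dfn}[Paired instance] \label{dfn:paired}
An instance $I=(M,c,H,f,g)$ is \emph{paired} if
\begin{itemize}
\item[(a)] $V$ is partitioned into pairs, and the bases of $M$ are the sets containing exactly one element of each pair;
\item[(b)] $I$ has degree at most $2$, and $f=g$;
\item[(c)] every element has cost $0$ or $1$.
\end{itemize}
We write $N(I)$ for the number of elements of cost~$1$.
\end{dfn}

\begin{thm} \label{thm:hard}
For every $0<\eps<1/200$, it is NP-hard to distinguish between the following two cases for a paired instance $I$.
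\begin{itemize}
\item[(i)] Some feasible basis has cost at most $(1-1/200)N(I)$.
\item[(ii)] Every $1$-feasible basis has cost at least $(1-\eps)N(I)$.
\end{itemize}
\end{thm}

On the other hand, a slightly more careful analysis of the algorithm behind Theorem~\ref{thm:KLS} gives error $2\Delta-2$, see Proposition~\ref{prp:upper}.
Hence we obtain the exact answer for $\Delta=2$.

\begin{cor} \label{cor:exact}
For instances of degree at most $2$, there is a polynomial-time algorithm with error $2$.
Unless $\mathrm{P}=\mathrm{NP}$, there is none with error~$1$.
\end{cor}

The matroid of a paired instance is the cycle matroid of a path with doubled edges.
So the theorem of Singh and Lau does not extend even to spanning trees with bounds on arbitrary edge sets, where each edge lies in at most two of the sets.

The algorithms in Theorem~\ref{thm:KLS} compare their output with a linear programme.
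Let $P(M)$ be the convex hull of the characteristic vectors of the bases of~$M$.
Define $\opt^*(I)$ to be the minimum of $\sum_{v\in V}c(v)z_v$ over all $z\in P(M)$ such that $f(e)\le \sum_{v\in e}z_v\le g(e)$ for all $e\in E(H)$.
If $I$ has a feasible basis, then $\opt^*(I)\le\opt(I)$.
For this benchmark, we do not need any complexity assumption.

\begin{thm} \label{thm:gap}
There is a paired instance $I$ such that $\opt^*(I)\le 97/98$ and every $1$-feasible basis has cost~$1$.
\end{thm}

Both theorems rely on the costs, and both concern $\Delta=2$.
We do not know whether error $\Delta-1$ is achievable for $\Delta=3$.
We also ask whether every instance of degree at most $2$ whose linear programme is feasible has a $1$-feasible basis of some cost.

The paper is organized as follows.
Section~\ref{sec:notation} contains our notation and a translation from sparse systems of linear equations to paired instances.
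The upper bound is proved in Section~\ref{sec:upper}.
In Section~\ref{sec:amplification}, we construct our main gadget and deduce Theorem~\ref{thm:gap}.
Theorem~\ref{thm:hard} and Corollary~\ref{cor:exact} are proved in Section~\ref{sec:hardness}.

We now sketch the proof of Theorem~\ref{thm:hard}.
A paired instance can express a system of equations in which each integer variable occurs twice with each sign.
A $1$-feasible basis then satisfies each equation up to an error of one.
Such errors are harmless for variables with a large range, but they prevent us from copying a $0/1$ variable.
To get around this, we feed a small integer $s$ into a linear recurrence whose last term is $Ks$, where $K$ is large.
The amplification lemma, Lemma~\ref{lma:amplification}, shows that the errors move this term by at most $1.485K$, although $s$ is used only twice.
It is crucial that $1.485<3/2$.
We apply this with $s=b+a$ and with $s=b-a$, where $a,b\in\{0,1\}$.
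If the two last terms are close to the values given by the fractional point $(a,b)=(1/2,1/200)$, then $b$ must be $0$, and we charge a unit of cost for this.
Finally, we attach many such gadgets to an instance of Label Cover.
A labelling satisfying all edges allows $b=1$ in a $1/200$ fraction of the gadgets.
If no labelling satisfies many edges, then almost every gadget is forced close to the fractional point above.

\section{Notation and balanced systems} \label{sec:notation}

We write $[k]=\{1,\dots,k\}$.
For a vector $z$ and a set $S$ of its coordinates, let $z(S)=\sum_{v\in S}z_v$, and let $\chi_S$ be the characteristic vector of~$S$.

A \emph{system} $\mathcal{S}$ consists of finitely many variables and equations.
Each variable $x$ has a \emph{range} $[l_x,u_x]$, where $l_x\le u_x$ are integers.
Each equation has the form
\begin{align}
\sum_{x\in X^+}x-\sum_{x\in X^-}x=r, \label{eqn:generic}
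\end{align}
where $X^+$ and $X^-$ are disjoint sets of variables and $r$ is an integer.
A \emph{real solution} assigns to each variable a real number in its range so that all equations hold.
A \emph{$t$-solution} assigns to each variable an integer in its range so that the two sides of each equation differ by at most~$t$.
The \emph{size} of $\mathcal{S}$ is the length of its description with all integers written in unary.

\begin{dfn}[Balanced system] \label{dfn:balanced}
A system is \emph{balanced} if every variable has coefficient $+1$ in at most two equations and coefficient $-1$ in at most two equations.
\end{dfn}

Multiplying an equation by $-1$ does not change the $t$-solutions, but it may affect whether the system is balanced.
So we keep track of the sign of every equation.

\subsection{From balanced systems to paired instances}

The next lemma allows us to work with systems instead of matroids.

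\begin{lma} \label{lma:translation}
Let $\mathcal{S}$ be a balanced system and let $Z$ be a set of its variables, each with range $[0,1]$.
Define the \emph{cost} of an assignment to be $\sum_{x\in Z}(1-x)$.
Then we can construct, in time polynomial in the size of $\mathcal{S}$, a paired instance $I$ with $N(I)=|Z|$ such that the following hold.
\begin{itemize}
\item[(i)] For all $t\ge0$ and all $C$, the instance $I$ has a $t$-feasible basis of cost $C$ if and only if $\mathcal{S}$ has a $t$-solution of cost~$C$.
\item[(ii)] If $\mathcal{S}$ has a real solution of cost $C$, then $\opt^*(I)\le C$.
\end{itemize}
\end{lma}

\begin{proof}
For each variable $x$, take $u_x-l_x$ new pairs of elements.
Let $V_x^+$ consist of one element from each of these pairs, and let $V_x^-$ consist of the remaining ones.
Let $M$ be the matroid given by all the pairs, as in Definition~\ref{dfn:paired}(a).
For each $x\in Z$, give cost $1$ to the unique element of $V_x^-$.
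All other elements have cost~$0$.
For each equation~\eqref{eqn:generic}, add the hyperedge
\begin{align*}
e=\bigcup_{x\in X^+}V_x^+\cup\bigcup_{x\in X^-}V_x^-
\qquad\text{with}\qquad
f(e)=g(e)=r-\sum_{x\in X^+}l_x+\sum_{x\in X^-}u_x .
\end{align*}
Since $\mathcal{S}$ is balanced, every element lies in at most two hyperedges.
So the resulting instance $I$ is paired, and $N(I)=|Z|$.

The polytope $P(M)$ consists of the nonnegative vectors with sum $1$ on each pair.
To $z\in P(M)$ we associate the assignment
\begin{align*}
x=l_x+z(V_x^+)=u_x-z(V_x^-).
\end{align*}
Every real assignment within the ranges arises from some $z\in P(M)$.
The integer ones are precisely those that arise from the characteristic vector of a basis.
Moreover, $z$ and its assignment have the same cost, and the hyperedge $e$ above satisfies
\begin{align*}
z(e)-f(e)=\sum_{x\in X^+}x-\sum_{x\in X^-}x-r .
\end{align*}
Both (i) and (ii) follow.
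\end{proof}

\section{Finding bases with error $2\Delta-2$} \label{sec:upper}

The algorithm in this section is the iterative relaxation algorithm of Kir\'aly, Lau and Singh~\cite{KLS}, in the form used in~\cite{BBMV}.
We merely observe that the final estimate is a strict inequality between integers.
The argument is short, so we give it in full.

Let $\rk$ be the rank function of~$M$.
Given $z\in P(M)$, call a set $S\subseteq V$ \emph{tight} if $z(S)=\rk(S)$.
We use the following standard facts, see~\cite{GLS} and~\cite[Chapter~5]{LRS}.

\begin{fact} \label{fact:polytope}
Let $M$ be a matroid on $V$.
\begin{itemize}
\item[(a)] $P(M)$ is the set of all $z\ge0$ with $z(V)=\rk(V)$ and $z(S)\le\rk(S)$ for all $S\subseteq V$.
\item[(b)] For each $z\in P(M)$, there is a chain $\emptyset=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_k=V$ of tight sets such that $\chi_S$ lies in the span of $\chi_{S_1},\dots,\chi_{S_k}$ for every tight set~$S$.
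\item[(c)] Given a nonempty intersection of $P(M)$ with explicitly listed rational half-spaces, a vertex of it minimizing a given rational linear function can be found in polynomial time.
\end{itemize}
\end{fact}

\begin{prp} \label{prp:upper}
Let $\Delta\ge1$.
Given an instance $I$ of degree at most $\Delta$ whose linear programme is feasible, we can find in polynomial time a $(2\Delta-2)$-feasible basis of cost at most $\opt^*(I)$.
\end{prp}

\begin{proof}
Initially, all hyperedges are \emph{active} and no coordinate is fixed.
In each round, consider the polytope of all $z\in P(M)$ that agree with the fixed coordinates and satisfy $f(e)\le z(e)\le g(e)$ for all active~$e$.
Compute a vertex $z$ of minimum cost and set $W=\{v\in V:0<z_v<1\}$.
If $W=\emptyset$, then $z=\chi_B$ for a basis $B$, which we return.
Otherwise, fix all coordinates outside $W$ at their current values, and deactivate every active hyperedge $e$ with $|e\cap W|\le2\Delta-1$.
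The point $z$ lies in the polytope of the next round, so the cost never exceeds $\opt^*(I)$.

We claim that every round with $W\neq\emptyset$ deactivates a hyperedge.
Suppose not, and let $E'$ be the set of active hyperedges.
Then
\begin{align}
2\Delta|E'|\le\sum_{e\in E'}|e\cap W|\le\Delta|W|. \label{eqn:count}
\end{align}
Take a chain as in Fact~\ref{fact:polytope}(b), and let $\mathcal{D}$ be the family of nonempty sets of the form $(S_i\setminus S_{i-1})\cap W$.
This is a partition of $W$.
Since each $z(S_i\setminus S_{i-1})$ is an integer, no member of $\mathcal{D}$ is a singleton.
Hence $|\mathcal{D}|\le|W|/2$, and $|E'|\le|W|/2$ by~\eqref{eqn:count}.
As $z$ is a vertex, the vectors $\chi_D$ with $D\in\mathcal{D}$ and $\chi_{e\cap W}$ with $e\in E'$ together span $\mathbb{R}^W$.
There are at most $|W|$ of them, so they are linearly independent and equality holds throughout~\eqref{eqn:count}.
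Thus every element of $W$ lies in exactly $\Delta$ active hyperedges, and
\begin{align*}
\sum_{e\in E'}\chi_{e\cap W}=\Delta\chi_W=\Delta\sum_{D\in\mathcal{D}}\chi_D .
\end{align*}
This contradicts linear independence.
So the algorithm stops after at most $|E(H)|+1$ rounds.

The returned basis $B$ meets the bounds of every hyperedge that is still active.
Suppose that $e$ was deactivated in a round with vertex $z$ and set $W$.
Then $\chi_B$ agrees with $z$ outside $W$ and differs from it by less than $1$ at each element of~$W$.
Hence $\bigl||B\cap e|-z(e)\bigr|<2\Delta-1$, and so
\begin{align*}
f(e)-(2\Delta-1)<|B\cap e|<g(e)+(2\Delta-1).
\end{align*}
All three terms are integers, so $B$ is $(2\Delta-2)$-feasible.
\end{proof}

\section{An amplification lemma for balanced systems} \label{sec:amplification}

Our gadget consists of two chains of equations, one for each value of a $0/1$ variable.
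It is similar in spirit to the recursive constructions of unsatisfiable formulas with few occurrences of each variable by Hoory and Szeider~\cite{HS} and by Gebauer, Szab\'o and Tardos~\cite{GST}.

For $i\ge1$, let $J_i$ be the set of positive integers among $i-1$, $i-2$ and $i-4$.
Let $\theta_1=\theta_2=1$ and $\theta_i=0$ for $i\ge3$.
Define two sequences by
\begin{align}
\alpha_i=\theta_i+\sum_{j\in J_i}\alpha_j
\qquad\text{and}\qquad
\beta_i=1+\sum_{j\in J_i}\beta_j . \label{eqn:sequences}
\end{align}
Their first terms are as follows.
\begin{align*}
\begin{array}{c|ccccccccc}
i&1&2&3&4&5&6&7&8&9\\ \hline
\alpha_i&1&2&3&5&9&16&28&49&86\\
\beta_i&1&2&4&7&13&23&41&72&127
\end{array}
\end{align*}

\begin{prp} \label{prp:sequences}
We have $\alpha_i<\alpha_{i+1}\le3\alpha_i$ for all $i\ge1$, and $\beta_i+1/2\le1.485\,\alpha_i$ for all $i\ge6$.
\end{prp}

\begin{proof}
The first statement holds for $i=1$.
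For $i\ge2$, the number $\alpha_{i+1}$ is the sum of $\alpha_i$ and one or two earlier terms, so the first statement follows by induction.

For $i=6,7,8,9$, the second statement reads
\begin{align*}
23.5\le23.76,\qquad 41.5\le41.58,\qquad 72.5\le72.765,\qquad 127.5\le127.71 .
\end{align*}
If $i\ge10$, then $J_i$ consists of three integers, each at least~$6$.
By induction,
\begin{align*}
\beta_i+\frac12=\sum_{j\in J_i}\left(\beta_j+\frac12\right)\le1.485\sum_{j\in J_i}\alpha_j=1.485\,\alpha_i ,
\end{align*}
as required.
\end{proof}

\begin{dfn}[$\mathcal{A}(L)$] \label{dfn:gadget}
Let $L\ge6$ and $K=\alpha_L$.
The system $\mathcal{A}(L)$ has variables $a$ and $b$ with range $[0,1]$, and variables $x_1,\dots,x_L,y_1,\dots,y_L$ with range $[-K,K]$.
For each $i\in[L]$, it has the two equations
\begin{align}
(-1)^i\Big(x_i-\sum_{j\in J_i}x_j-\theta_i(b+a)\Big)&=0, \label{eqn:xchain}\\
(-1)^i\Big(y_i-\sum_{j\in J_i}y_j-\theta_i(b-a)\Big)&=0. \label{eqn:ychain}
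\end{align}
\end{dfn}

\begin{lma}[Amplification lemma] \label{lma:amplification}
Let $L\ge6$ and $K=\alpha_L$.
Then the following statements hold.
\begin{itemize}
\item[(i)] The system $\mathcal{A}(L)$ is balanced, and each of $x_L$ and $y_L$ occurs in exactly one equation.
\item[(ii)] For all reals $a,b\ge0$ with $a+b\le1$, setting $x_i=\alpha_i(b+a)$ and $y_i=\alpha_i(b-a)$ for all $i\in[L]$ gives a real solution.
It is a $0$-solution if $a$ and $b$ are integers.
\item[(iii)] Every $1$-solution with $b=1$ satisfies $x_L\ge2K-\beta_L$ or $y_L\ge K-\beta_L$.
In particular, it satisfies
\begin{align*}
x_L\ge0.515K\qquad\text{or}\qquad y_L\ge-0.485K .
\end{align*}
\end{itemize}
\end{lma}

\begin{proof}
(i)
The variable $x_j$ occurs only in those equations~\eqref{eqn:xchain} with $i\in\{j,j+1,j+2,j+4\}\cap[L]$.
Its coefficient is $(-1)^j$ for $i\in\{j,j+1\}$ and $-(-1)^j$ for $i\in\{j+2,j+4\}$.
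The same holds for $y_j$ and~\eqref{eqn:ychain}.
Each of $a$ and $b$ occurs only in the four equations with $i\in\{1,2\}$.
In each of the two chains, its coefficients for $i=1$ and $i=2$ are opposite.
Thus (i) holds.

(ii)
The equations hold by~\eqref{eqn:sequences}.
The ranges are respected because $|b\pm a|\le1$ and $0<\alpha_i\le K$.

(iii)
Consider a $1$-solution and set $s=b+a$.
By~\eqref{eqn:sequences} and~\eqref{eqn:xchain}, for each $i\in[L]$ we have
\begin{align*}
\Big|(x_i-\alpha_is)-\sum_{j\in J_i}(x_j-\alpha_js)\Big|
=\Big|x_i-\sum_{j\in J_i}x_j-\theta_is\Big|\le1 .
\end{align*}
So $|x_i-\alpha_is|\le\beta_i$ by induction on~$i$.
The same argument applies to the second chain.
Therefore
\begin{align*}
|x_L-K(b+a)|\le\beta_L\qquad\text{and}\qquad|y_L-K(b-a)|\le\beta_L .
\end{align*}
Now let $b=1$.
If $a=1$, then $x_L\ge2K-\beta_L$.
If $a=0$, then $y_L\ge K-\beta_L$.
The last assertion follows since $\beta_L\le1.485K$ by Proposition~\ref{prp:sequences}.
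\end{proof}

A single gadget is already enough to prove Theorem~\ref{thm:gap}.

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Take $L=8$, so $K=49$ and $\beta_L=72$.
Let $\mathcal{S}$ be obtained from $\mathcal{A}(8)$ by shrinking the range of $x_8$ to $[-49,25]$ and the range of $y_8$ to $[-49,-24]$.
Let $I$ be the paired instance given by Lemma~\ref{lma:translation} with $Z=\{b\}$.

For $a=1/2$ and $b=1/98$, the assignment in Lemma~\ref{lma:amplification}(ii) has $x_8=25$ and $y_8=-24$.
So it is a real solution of $\mathcal{S}$, and $\opt^*(I)\le97/98$.
By Lemma~\ref{lma:amplification}(iii), a $1$-solution with $b=1$ would have $x_8\ge26$ or $y_8\ge-23$, and the new ranges exclude both.
Hence every $1$-solution of $\mathcal{S}$ has $b=0$, and every $1$-feasible basis has cost~$1$.
\end{proof}

\section{Hardness result} \label{sec:hardness}

In this section, we prove Theorem~\ref{thm:hard} by a reduction from Label Cover.
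A \emph{Label Cover instance} $(G,\pi)$ with $q$ labels consists of a bipartite graph $G$ with vertex classes $U$ and $W$ and at least one edge, together with a map $\pi_{uw}:[q]\to[q]$ for each edge $uw$.
Whenever we write an edge as $uw$, we mean that $u\in U$ and $w\in W$.
A labelling $\ell:V(G)\to[q]$ \emph{satisfies} $uw$ if $\pi_{uw}(\ell(u))=\ell(w)$.
The \emph{value} of $(G,\pi)$ is the largest fraction of the edges satisfied by a labelling.
We need the following well-known consequence of the PCP theorem and the parallel repetition theorem.

\begin{thm}[\cite{ALMSS,AS,Raz}] \label{thm:labelcover}
For every $0<\eta<1$, there is an integer $q$ such that it is NP-hard to distinguish Label Cover instances with $q$ labels and value $1$ from those with value at most~$\eta$.
\end{thm}

The reduction is contained in the next lemma.
Two of its ingredients are standard.
We replace a frequently used variable by a chain of copies, as is done for satisfiability in~\cite{Tovey}, and we decode weights on the labels by sampling a random labelling.

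\begin{lma} \label{lma:reduction}
Fix $0<\eta\le10^{-6}$ and an integer $q\ge1$.
Given a Label Cover instance $(G,\pi)$ with $q$ labels, we can construct in polynomial time a balanced system $\mathcal{S}$ of polynomial size and a nonempty set $Z$ of its variables, each with range $[0,1]$, such that the following hold.
\begin{itemize}
\item[(i)] If $(G,\pi)$ has value $1$, then $\mathcal{S}$ has a $0$-solution in which exactly $|Z|/200$ variables of $Z$ equal~$1$.
\item[(ii)] If $(G,\pi)$ has value at most $\eta$, then in every $1$-solution of $\mathcal{S}$ at most $10^6\eta|Z|$ variables of $Z$ equal~$1$.
\end{itemize}
\end{lma}

\begin{proof}
Let $\Phi$ be the set of all functions $\phi:[q]\to[200]$.
For $\phi\in\Phi$, define the disjoint sets
\begin{align*}
S_\phi=\{t\in[q]:\phi(t)\le100\}\qquad\text{and}\qquad T_\phi=\{t\in[q]:\phi(t)=200\}.
\end{align*}
Set $N=|E(G)||\Phi|$ and $R=|V(G)|+q|E(G)|+2N$.
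Let $L$ be the least integer with $\alpha_L\ge(q+1)R/\eta$, and let $K=\alpha_L$.
By Proposition~\ref{prp:sequences},
\begin{align}
6\le L\le K\qquad\text{and}\qquad (q+1)R/\eta\le K\le3(q+1)R/\eta . \label{eqn:K}
\end{align}

We first define an auxiliary system $\mathcal{S}_0$.
For each $uw\in E(G)$ and each $\phi\in\Phi$, take a copy $\mathcal{A}^{uw,\phi}$ of $\mathcal{A}(L)$ on new variables, which we mark with the same superscript.
Let $Z$ be the set of all variables $b^{uw,\phi}$, so $|Z|=N$.
For each $v\in V(G)$ and $t\in[q]$, add a \emph{weight variable} $p_{v,t}$ with range $[0,K]$.
Finally, add the equations
\begin{align}
\sum_{t\in[q]}p_{v,t}&=K &&\text{for $v\in V(G)$,} \label{eqn:total}\\
\sum_{s\in\pi_{uw}^{-1}(t)}p_{u,s}-p_{w,t}&=0 &&\text{for $uw\in E(G)$, $t\in[q]$,} \label{eqn:projection}\\
x_L^{uw,\phi}-\sum_{t\in T_\phi}p_{w,t}-\sum_{t\in S_\phi}p_{w,t}&=0 &&\text{for $uw\in E(G)$, $\phi\in\Phi$,} \label{eqn:xlink}\\
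y_L^{uw,\phi}-\sum_{t\in T_\phi}p_{w,t}+\sum_{t\in S_\phi}p_{w,t}&=0 &&\text{for $uw\in E(G)$, $\phi\in\Phi$.} \label{eqn:ylink}
\end{align}
There are exactly $R$ equations in \eqref{eqn:total}--\eqref{eqn:ylink}, and each contains at most $q+1$ weight variables.

We obtain $\mathcal{S}$ from $\mathcal{S}_0$ by doing the following for each weight variable $p$.
Suppose that $p$ occurs in $k$ equations, so $1\le k\le R$.
Replace its occurrences by distinct \emph{copies} $p^{(1)},\dots,p^{(k)}$, each with range $[0,K]$, and add the equations
\begin{align}
p^{(j)}-p^{(j+1)}=0\qquad\text{for $1\le j<k$.} \label{eqn:copies}
\end{align}
Each copy occurs in~\eqref{eqn:copies} at most once with each sign, and it occurs in exactly one other equation.
By Lemma~\ref{lma:amplification}(i), each $x_L^{uw,\phi}$ and each $y_L^{uw,\phi}$ occurs in exactly two equations of $\mathcal{S}$.
All remaining variables occur only within their own gadget, which is balanced.
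Hence $\mathcal{S}$ is balanced.
Since $q$ and $\eta$ are fixed, \eqref{eqn:K} shows that $\mathcal{S}$ has polynomial size and can be constructed in polynomial time.

To prove (i), let $\ell$ be a labelling that satisfies every edge.
Give all copies of $p_{v,t}$ the value $K$ if $t=\ell(v)$, and the value $0$ otherwise.
Then \eqref{eqn:total}, \eqref{eqn:projection} and~\eqref{eqn:copies} hold.
In $\mathcal{A}^{uw,\phi}$, set
\begin{align*}
(a,b)=\begin{cases}
(1,0)&\text{if $\ell(w)\in S_\phi$,}\\
(0,1)&\text{if $\ell(w)\in T_\phi$,}\\
(0,0)&\text{otherwise,}
\end{cases}
\end{align*}
and extend this to a $0$-solution of the gadget by Lemma~\ref{lma:amplification}(ii).
As $x_L=K(b+a)$ and $y_L=K(b-a)$, the equations \eqref{eqn:xlink} and~\eqref{eqn:ylink} hold too.
For each edge $uw$, exactly $|\Phi|/200$ functions $\phi$ satisfy $\ell(w)\in T_\phi$.
Thus (i) holds.

To prove (ii), suppose that $(G,\pi)$ has value at most $\eta$, and fix a $1$-solution of~$\mathcal{S}$.
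For $v\in V(G)$ and $t\in[q]$, set $\lambda_v(t)=p_{v,t}^{(1)}/K\ge0$.
For $S\subseteq[q]$, write $\lambda_v(S)=\sum_{t\in S}\lambda_v(t)$.
Since each equation~\eqref{eqn:copies} holds up to an error of one, every copy of a weight variable differs from the first copy by at most $R-1$.
So, after replacing every copy by the first one, each of \eqref{eqn:total}--\eqref{eqn:ylink} holds up to an error of
\begin{align*}
1+(q+1)(R-1)\le(q+1)R\le\eta K .
\end{align*}
Define $X_w(\phi)=\lambda_w(T_\phi)+\lambda_w(S_\phi)$ and $Y_w(\phi)=\lambda_w(T_\phi)-\lambda_w(S_\phi)$.
Dividing by $K$, we obtain
\begin{gather}
|\lambda_v([q])-1|\le\eta, \label{eqn:total2}\\
|\lambda_u(\pi_{uw}^{-1}(t))-\lambda_w(t)|\le\eta, \label{eqn:projection2}\\
|x_L^{uw,\phi}/K-X_w(\phi)|\le\eta\qquad\text{and}\qquad|y_L^{uw,\phi}/K-Y_w(\phi)|\le\eta \label{eqn:link2}
\end{gather}
for all $v\in V(G)$, $uw\in E(G)$, $t\in[q]$ and $\phi\in\Phi$.

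For $w\in W$, let $Q_w=\sum_{t\in[q]}\lambda_w(t)^2$.
Our first claim says that, for a typical edge $uw$, the weight at $w$ is spread over many labels.

\begin{clm} \label{clm:spread}
We have $\sum_{uw\in E(G)}Q_w\le6\eta|E(G)|$.
\end{clm}

\begin{proof}[Proof of claim]
By~\eqref{eqn:total2}, we have $0<\lambda_v([q])\le2$ for every vertex~$v$.
Label the vertices independently at random, giving $v$ the label $t$ with probability $\lambda_v(t)/\lambda_v([q])\ge\lambda_v(t)/2$.
By~\eqref{eqn:projection2}, an edge $uw$ is satisfied with probability at least
\begin{align*}
\frac14\sum_{t\in[q]}\lambda_u(\pi_{uw}^{-1}(t))\,\lambda_w(t)
\ge\frac14\sum_{t\in[q]}(\lambda_w(t)-\eta)\,\lambda_w(t)
\ge\frac{Q_w-2\eta}4 .
\end{align*}
No labelling satisfies more than $\eta|E(G)|$ edges.
Taking expectations, we get $\sum_{uw\in E(G)}(Q_w-2\eta)\le4\eta|E(G)|$, and the claim follows.
\end{proof}

Next we show that if $Q_w$ is small, then few of the gadgets at $uw$ have $b=1$.

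\begin{clm} \label{clm:forced}
For each edge $uw$, at most $8\cdot10^4\,Q_w|\Phi|$ functions $\phi\in\Phi$ satisfy $b^{uw,\phi}=1$.
\end{clm}

\begin{proof}[Proof of claim]
Choose $\phi\in\Phi$ uniformly at random, and write $X=X_w(\phi)$ and $Y=Y_w(\phi)$.
Each label lies in $S_\phi$ with probability $1/2$ and in $T_\phi$ with probability $1/200$.
Hence \eqref{eqn:total2} gives
\begin{align*}
\mathbb{E}X=0.505\,\lambda_w([q])\le0.505+\eta
\quad\text{and}\quad
\mathbb{E}Y=-0.495\,\lambda_w([q])\le-0.495+\eta .
\end{align*}
Each of $X$ and $Y$ has the form $\sum_{t\in[q]}\lambda_w(t)\xi_t$ with independent random variables $\xi_t\in\{-1,0,1\}$.
So each has variance at most $Q_w$.

Suppose that $b^{uw,\phi}=1$.
Our $1$-solution restricts to a $1$-solution of $\mathcal{A}^{uw,\phi}$.
By Lemma~\ref{lma:amplification}(iii) and~\eqref{eqn:link2}, we have $X\ge0.515-\eta$ or $Y\ge-0.485-\eta$.
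Thus one of $X$ and $Y$ exceeds its expectation by at least $0.01-2\eta\ge1/200$.
By Chebyshev's inequality, this happens with probability at most $2\cdot200^2Q_w=8\cdot10^4\,Q_w$.
\end{proof}

By Claims~\ref{clm:spread} and~\ref{clm:forced}, the number of variables of $Z$ that equal $1$ is at most
\begin{align*}
8\cdot10^4\,|\Phi|\sum_{uw\in E(G)}Q_w\le48\cdot10^4\,\eta\,|\Phi||E(G)|\le10^6\eta|Z| .
\end{align*}
This proves (ii), and hence the lemma.
\end{proof}

We can now deduce Theorem~\ref{thm:hard} and Corollary~\ref{cor:exact}.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Fix a rational $\eta$ with $0<\eta\le\eps/10^6$, and let $q$ be given by Theorem~\ref{thm:labelcover}.
Given a Label Cover instance $(G,\pi)$ with $q$ labels, construct $\mathcal{S}$ and $Z$ by Lemma~\ref{lma:reduction}.
Then apply Lemma~\ref{lma:translation} to obtain a paired instance $I$ with $N(I)=|Z|$.
This takes polynomial time.

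If $(G,\pi)$ has value $1$, then $\mathcal{S}$ has a $0$-solution of cost $(1-1/200)|Z|$, so $I$ has a feasible basis of this cost.
If $(G,\pi)$ has value at most $\eta$, then every $1$-solution of $\mathcal{S}$ has cost at least $(1-10^6\eta)|Z|\ge(1-\eps)|Z|$.
By Lemma~\ref{lma:translation}(i), the same is true of every $1$-feasible basis.
The result now follows from Theorem~\ref{thm:labelcover}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The first statement follows from Proposition~\ref{prp:upper} with $\Delta=2$.
Suppose that some polynomial-time algorithm has error $1$ on instances of degree at most~$2$.
Run it on a paired instance $I$, stopping it if it exceeds its time bound.
Accept if it returns a $1$-feasible basis of cost at most $(1-1/200)N(I)$, and reject otherwise.
With $\eps=1/400$, this procedure accepts in case~(i) of Theorem~\ref{thm:hard} and rejects in case~(ii).
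Therefore $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\end{document}
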